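\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oph}{\operatorname{Op}_h}
\newcommand{\cci}{C_c^\infty}
\newcommand{\wfs}{\operatorname{WF}_h}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sa}{{\Sigma^A}}
\newcommand{\nua}{\nu^A}
\newcommand{\mua}{\mu^A}
\newcommand{\LL}{\mathscr{L}}

\begin{document}

\title{On Brown's Bound for Generalized Fourier Coefficients:\\ A Short Proof with the Sharp Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi_h$ be Laplace quasimodes on a compact Riemannian manifold, and let $\psi_h$ be functions on a submanifold $H$ with wavefront set compactly contained in the open coball bundle. Using geodesic beams, Brown estimated $\langle\phi_h,\psi_h\rangle_{L^2(H)}$ in terms of the defect measures of the two sequences. We give a short proof of a stronger estimate, with the optimal constant. We rewrite the pairing microlocally as an inner product of two bounded sequences on a hypersurface, compute their defect measures, and apply the Cauchy--Schwarz inequality. Brown's little-$o$ theorem for recurrent sets of measure zero follows.
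\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $(M,g)$ be a smooth, compact Riemannian manifold of dimension $n$ without boundary, and put $P=-h^2\Delta_g-1$. Throughout, $h$ tends to $0$ along a sequence. We study functions with
\begin{equation}\label{eqn:quasi}
\|\phi_h\|_{L^2(M)}=1,\qquad \|P\phi_h\|_{L^2(M)}=o(h),\qquad (1-\oph(\chi))\phi_h=O_{C^\infty}(h^\infty)
\end{equation}
for some $\chi\in\cci(T^*M)$. These are called compactly microlocalized quasimodes. By ellipticity, they include the normalized solutions of $P\phi_h=0$.

Fix a closed, embedded submanifold $H\subset M$ of codimension $k\geq1$. Expanding $\phi_h|_H$ in the eigenfunctions of $H$ leads to inner products $\langle\phi_h,\psi_h\rangle_{L^2(H)}$ in which both factors oscillate. For an arbitrary sequence $\psi_h$, Brown \cite{Br} calls these numbers generalized Fourier coefficients. The purpose of this article is to give a simpler proof of her bounds on them.

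\subsection{Summary of Earlier Work}
For $\psi_h=1$, the bound $O(h^{\frac{1-k}{2}})$ is due to Good \cite{Good} and Hejhal \cite{Hej} for closed geodesics on hyperbolic surfaces, and to Zelditch \cite{Zel} in general. Galkowski \cite{Gal} controlled the implied constant by the defect measure of $\phi_h$ when $H$ is a point. Canzani, Galkowski, and Toth \cite{CGT} gave a condition on this measure under which averages over hypersurfaces tend to zero. Canzani and Galkowski \cite{CG} then obtained a quantitative bound in every codimension, for weights independent of $h$.

Brown \cite{Br} extended the method of \cite{CG} to $h$-dependent weights, and hers is the only proof of that extension known to us. It cuts $\phi_h$ into pieces on thin geodesic tubes by flow invariant cutoffs. It estimates each piece by a Sobolev inequality that gains a power of the width of the tube, and sums over a cover adapted to the defect measure of $\psi_h$. Her refined estimate uses in addition a Besicovitch covering, Lebesgue differentiation, and the Hardy--Littlewood maximal theorem. The proof below needs none of these steps.

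\subsection{Statement of Results}
A bounded sequence $v_h$ in $L^2$ has defect measure $\alpha$ if $\langle\oph(a)v_h,v_h\rangle\to\int a\,d\alpha$ for all $a\in\cci$. We assume that $\psi_h$ has defect measure $\nu$ on $T^*H$ and that
\begin{equation}\label{eqn:psi}
\|\psi_h\|_{L^2(H)}=1,\qquad A:=\wfs(\psi_h)\Subset\{(x',\xi')\in T^*H:|\xi'|_{g_H}<1\},
\end{equation}
where $g_H$ is the induced metric. Then $A$ is compact and $\supp\nu\subset A$. Split a covector at $x'\in H$ into its tangential part $\xi'$ and its conormal part $\bar\xi$, and set
\[
r=\sqrt{1-|\xi'|_{g_H}^2},\qquad \sa=\{(x',\xi',\bar\xi):(x',\xi')\in A,\ |\bar\xi|=r\}\subset S^*M.
\]
Following \cite{Br}, we put two measures on $\sa$. The first spreads $\nu$ uniformly over the spheres $|\bar\xi|=r$:
\begin{equation}\label{eqn:nua}
\int_{\sa}F\,d\nua=\int_A\frac{1}{|S^{k-1}|\,r^{k-1}}\int_{|\bar\xi|=r}F\,dS(\bar\xi)\,d\nu(x',\xi').
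\end{equation}
Here $dS$ is surface measure and $|S^0|=2$, so $\nua(\sa)=\nu(A)\leq1$. For the second, let $\mu$ be the defect measure of $\phi_h$, let $p=|\xi|_g^2-1$, and let $\varphi_s=\exp(sH_p)$, the geodesic flow at speed two. For Borel sets $\Omega\subset\sa$ put
\begin{equation}\label{eqn:mua}
\mua(\Omega)=\lim_{T\to0^+}\frac1{2T}\,\mu\Big(\bigcup_{|s|\leq T}\varphi_s(\Omega)\Big).
\end{equation}
Finally, the recurrent set $\mathcal R_A$ consists of those $\rho\in\sa$ for which there are times $s_j^\pm\to\pm\infty$ with $\varphi_{s_j^\pm}(\rho)\in\sa$ and $\varphi_{s_j^\pm}(\rho)\to\rho$, for both signs.

\begin{theorem}[{\cite[Theorem 1.1]{Br}}]\label{thrm:rec}
Suppose that $\phi_h$ satisfies \eqref{eqn:quasi}, and that $\psi_h$ satisfies \eqref{eqn:psi} and has defect measure $\nu$. If $\nua(\mathcal R_A)=0$, then $\langle\phi_h,\psi_h\rangle_{L^2(H)}=o(h^{\frac{1-k}{2}})$.
\end{theorem}

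This is a consequence of the main estimate.

\begin{theorem}\label{thrm:main}
Suppose that $\phi_h$ and $\psi_h$ satisfy \eqref{eqn:quasi} and \eqref{eqn:psi}, and have defect measures $\mu$ and $\nu$. Write $\mua=f\nua+\lambda^A$ with $f\in L^1(\nua)$ and $\lambda^A\perp\nua$. Then
\begin{equation}\label{eqn:main}
\limsup_{h\to0^+}h^{\frac{k-1}{2}}\big|\langle\phi_h,\psi_h\rangle_{L^2(H)}\big|
\leq C_k\int_{\sa}\sqrt{r^{k-2}f}\,d\nua
\leq C_k\Big(\int_{\sa}r^{k-2}f\,d\nua\Big)^{1/2},
\end{equation}
where $C_k^2=\frac12(2\pi)^{1-k}|S^{k-1}|$.
\end{theorem}

The bound by the last expression, with an unspecified constant $C_{n,k}$, is Brown's main theorem \cite[Theorem 1.2]{Br}. The first inequality contains her refinement \cite[Theorem 1.3]{Br}, which assumes that $\nua$ has a continuous density with respect to the volume of a submanifold. Proving the stronger inequality is in fact a convenience, because its right side adds up exactly under a partition of unity.

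The idea is as follows. Microlocally near a point of $\sa$, the flow crosses a hypersurface containing $H$, and the restriction of $\phi_h$ to that hypersurface is bounded in $L^2$. Restricting further to $H$ and pairing with $\psi_h$ amounts to pairing with $\psi_h\otimes\delta$, where $\delta$ is the Dirac mass in the remaining $k-1$ variables. After a frequency cutoff, $h^{\frac{k-1}2}\psi_h\otimes\delta$ is bounded in $L^2$ as well, and its defect measure is $\nua$ times an explicit function. So we only have to bound an inner product of two bounded sequences with known defect measures.

This use of $\psi_h\otimes\delta$ is what replaces the geodesic beams. The other ingredients are known, although we prove them here. The factorization and energy estimate in Lemma \ref{lem:trace} follow Koch, Tataru, and Zworski \cite{KTZ}, and are applied on such a hypersurface in \cite{Gal,CG,Br} too. Formulas for defect measures of traces go back to G\'erard and Leichtnam \cite{GL}; see also \cite{Mil,CTZ,CGT}. Lemma \ref{lem:cs} is a quantitative form of the orthogonality of sequences with mutually singular defect measures; see \cite{Ger,Mac}. Our argument works with limiting measures only, so it does not give the logarithmic gains obtained from geodesic beams in \cite{CG21}.

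\subsection{An Example}

\begin{example}[The constant is optimal for all $n$ and $k$]
Take $M=(\R/\Z)^{n-k}\times S^k$, $H=(\R/\Z)^{n-k}\times\{N\}$, and $\psi_h=1$. Let $\phi_h$ be the normalized zonal harmonic of degree $l$ with pole $N$, where $h^{-2}=l(l+k-1)$, and pass to a subsequence with a defect measure. Then $|\langle\phi_h,\psi_h\rangle_{L^2(H)}|^2$ is the dimension of the space of spherical harmonics of degree $l$, divided by $|S^k|$. Hence
\[
h^{k-1}|\langle\phi_h,\psi_h\rangle_{L^2(H)}|^2\to\frac{2}{(k-1)!\,|S^k|}=\frac{|S^{k-1}|}{(2\pi)^k}=\frac{C_k^2}{\pi}.
\]
On the other hand, $r=1$ on $\sa$, and every orbit from $\sa$ first returns at time $\pi$. By \eqref{eqn:product} below, $\pi\mua(\sa)\leq1$. The last expression in \eqref{eqn:main} is thus at most $C_k/\sqrt\pi$, and both inequalities are equalities.
\end{example}

For $k=n$, our upper bound also matches the lower bound for the quasimodes constructed in \cite[Theorem 3]{Gal}.

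\subsection{Organization of the paper}
Section \ref{sec:main} deduces Theorem \ref{thrm:main} from a microlocal version of it, Proposition \ref{prop}. That proposition is proved away from $\sa$ in Section \ref{sec:loc} and on $\sa$ in Section \ref{sec:hyp}. Section \ref{sec:rec} proves Theorem \ref{thrm:rec}.

\section{Proof of Theorem \ref{thrm:main}}\label{sec:main}

\subsection{Preliminaries}
We use the following textbook facts; see \cite[Chapters 4, 5, 8, 14]{Zw} and \cite[Appendix E]{DZ}.

On $\R^d$, let $b^w=b^w(x,hD)$ be the Weyl quantization, and let $S(1)$ be the class of smooth functions that are bounded with all their derivatives. For $b,c\in S(1)$, the norm of $b^w$ on $L^2$ is bounded, uniformly in $h$, in terms of finitely many derivatives of $b$. Moreover $b^w$ is self-adjoint for real $b$, and $b^wc^w=(bc)^w+O_{L^2\to L^2}(h)$.

We write $v_h\equiv v_h'$ if $v_h-v_h'=O(h)$ in every semiclassical Sobolev space $H_h^N$. If $a\in\cci$, then $\oph(a):L^2\to H^N_h$ is uniformly bounded. If also $b$ is a symbol and $v_h$ is bounded in $L^2$, then
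\[
\oph(b)\oph(a)v_h\equiv\oph(ab)v_h\equiv\oph(a)\oph(b)v_h.
\]
For the Weyl quantization on $\R^d$, this holds for $b\in S(1)$ and for polynomials $b$. Up to $\equiv$, the sequence $\oph(a)v_h$ does not depend on the choice of quantization or coordinates. In particular, \eqref{eqn:quasi} gives
\begin{equation}\label{eqn:ap}
\oph(ap)\phi_h\equiv\oph(a)P\phi_h\equiv0,\qquad a\in\cci(T^*M).
\end{equation}
By the Sobolev trace inequality, restriction to a submanifold of codimension $j$ maps $H^n_h$ to $L^2$ with norm $O(h^{-j/2})$. Therefore
\begin{equation}\label{eqn:negl}
v_h\equiv0\quad\Longrightarrow\quad h^{\frac{j-1}2}\|v_h\|_{L^2(Y)}=O(h^{1/2})
\end{equation}
whenever $Y$ is a closed submanifold of $M$, or a linear subspace of $\R^n$, of codimension $j$. This is why only principal symbols will matter.

The measure $\mu$ is supported in $S^*M$ and invariant under $\varphi_s$. We record a consequence, as in \cite[Section 2]{CGT}. Suppose that $\LL\subset S^*M$ is $\sigma$-compact and that $(s,\rho)\mapsto\varphi_s(\rho)$ is injective on $(-T,T)\times\LL$. For a Borel set $\Omega\subset\LL$, the measure $I\mapsto\mu(\bigcup_{s\in I}\varphi_s(\Omega))$ is invariant under translations within $(-T,T)$, so it is a multiple of Lebesgue measure. Thus, in the coordinates $(s,\rho)$,
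\begin{equation}\label{eqn:product}
\mu=ds\otimes\mu_\LL\quad\text{on }(-T,T)\times\LL,
\end{equation}
where $\mu_\LL$ is a finite measure given by the right side of \eqref{eqn:mua}. We may take $\LL=\sa$, since orbits from $\sa$ leave $H$ with normal speed $2r$, which is bounded below. So $\mua$ is a finite measure, and for any other $\LL$ as above we have $\mu_\LL=\mua$ on $\LL\cap\sa$.

We can now state the key estimate. For $a\in\cci(T^*M)$ put
\[
I_h(a)=h^{\frac{k-1}2}\langle\oph(a)\phi_h,\psi_h\rangle_{L^2(H)}.
\]

\begin{proposition}\label{prop}
Under the hypotheses of Theorem \ref{thrm:main}, every $\rho_0\in T^*M$ has a neighborhood $U$ such that
\[
\limsup_{h\to0^+}|I_h(a)|\leq C_k\int_{\sa}a\sqrt{r^{k-2}f}\,d\nua\qquad\text{for all }a\in\cci(U),\ a\geq0.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thrm:main}}
Cover $\supp\chi$ by finitely many neighborhoods $U_j$ from Proposition \ref{prop}. Choose nonnegative $a_j\in\cci(U_j)$ with $\sum a_j\leq1$ everywhere and $\sum a_j=1$ on $\supp\chi$. Since $\phi_h\equiv\oph(\chi)\phi_h$, we have $\phi_h\equiv\sum\oph(a_j)\phi_h$. By \eqref{eqn:negl},
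\[
h^{\frac{k-1}2}\langle\phi_h,\psi_h\rangle_{L^2(H)}=\sum_jI_h(a_j)+O(h^{1/2}).
\]
Adding the bounds of Proposition \ref{prop} gives the first inequality in \eqref{eqn:main}. The second follows from the Cauchy--Schwarz inequality and $\nua(\sa)\leq1$. \qed

\section{Localizing to $\sa$}\label{sec:loc}

Near a point $x_0\in H$, use an orthonormal frame of the normal bundle to define Fermi coordinates $(x',\bar x)\in\R^{n-k}\times\R^k$. Then $H=\{\bar x=0\}$ and
\begin{equation}\label{eqn:fermi}
p=|\xi'|^2_{g_H}+|\bar\xi|^2-1\qquad\text{when }\bar x=0.
\end{equation}
If $J\,dx$ is the volume element of $M$, then $J(x',0)\,dx'$ is that of $H$. Take a real cutoff $\theta(x)$, compactly supported in the chart and equal to $1$ near $x_0$, and put
\[
\tilde\phi_h=\theta J^{1/2}\phi_h\in L^2(\R^n),\qquad\tilde\psi_h=(\theta J^{1/2})|_H\,\psi_h\in L^2(\R^{n-k}).
\]
These sequences have defect measures $\theta^2\mu$ and $\theta^2\nu$. Here and below an empty group of variables is omitted, with $L^2(\R^0)=\mathbb C$.

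If $a\in\cci(T^*M)$ is supported over $\{\theta=1\}$, then $\oph(a)\phi_h\equiv\theta^2\oph(a)\phi_h$ and $\theta J^{1/2}\oph(a)\phi_h\equiv a^w\tilde\phi_h$. So \eqref{eqn:ap} and \eqref{eqn:negl} give
\begin{equation}\label{eqn:chart}
(ap)^w\tilde\phi_h\equiv0,\qquad
I_h(a)=h^{\frac{k-1}2}\big\langle(a^w\tilde\phi_h)|_{\bar x=0},\tilde\psi_h\big\rangle_{L^2(\R^{n-k})}+O(h^{1/2}).
\end{equation}

\begin{lemma}\label{lem:away}
Every $\rho_0=(x_0,\xi_0)\notin\sa$ has a neighborhood $U$ such that $I_h(a)\to0$ for all $a\in\cci(U)$.
\end{lemma}

\begin{proof}
If $x_0\notin H$, take $b\in C^\infty(M)$ equal to $1$ near $x_0$ and to $0$ on $H$. For small $U$ we have $\oph(a)\phi_h\equiv b\oph(a)\phi_h$, which vanishes on $H$. If $p(\rho_0)\neq0$ and $U$ is small, then \eqref{eqn:ap}, applied to $a/p$, gives $\oph(a)\phi_h\equiv0$. In both cases \eqref{eqn:negl} proves the claim.

Otherwise $x_0\in H$ and $(x_0',\xi_0')\notin\wfs(\psi_h)$. Then there is a real $b\in\cci(\R^{2(n-k)})$, equal to $1$ near $(x_0',\xi_0')$, with $\|b^w\tilde\psi_h\|=O(h^\infty)$. For small $U$ we have $a^w\tilde\phi_h\equiv b^w(x',hD_{x'})a^w\tilde\phi_h$. The operator $b^w$ commutes with restriction to $\bar x=0$, so in \eqref{eqn:chart} we may move it onto $\tilde\psi_h$. The other factor has norm $O(h^{-k/2})$, and thus $I_h(a)=O(h^{1/2})$.
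\end{proof}

\section{Restriction to a Hypersurface: Proof of Proposition \ref{prop}}\label{sec:hyp}

\subsection{A Cauchy--Schwarz Lemma}

\begin{lemma}\label{lem:cs}
Let $u_h,v_h$ be bounded in $L^2(\R^d)$, with defect measures $\alpha,\beta$. Suppose that $\|u_h-\chi_0^wu_h\|\to0$ for some $\chi_0\in\cci(\R^{2d};[0,1])$. If $\alpha=F\beta+\alpha'$ with $\alpha'\perp\beta$, then
\[
\limsup_{h\to0^+}|\langle u_h,v_h\rangle|\leq\int\sqrt F\,d\beta.
\]
\end{lemma}

\begin{proof}
For real $b\in\cci(\R^{2d})$ we have $\langle u_h,v_h\rangle=\langle(\chi_0e^b)^wu_h,(\chi_0e^{-b})^wv_h\rangle+o(1)$. Hence
\begin{equation}\label{eqn:weight}
2\limsup_{h\to0^+}|\langle u_h,v_h\rangle|\leq\int e^{2b}\,d\alpha+\int e^{-2b}\,d\beta.
\end{equation}
The measures are finite, and every bounded Borel function is the $(\alpha+\beta)$-almost everywhere limit of a uniformly bounded sequence in $\cci$. So \eqref{eqn:weight} holds for all bounded real Borel functions $b$.

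Let $Z$ be a $\beta$-null set carrying $\alpha'$. Take $e^{2b}=\ep$ on $Z$ and $e^{2b}=\ep+(F+\ep)^{-1/2}$ elsewhere. The right side of \eqref{eqn:weight} is then at most $\ep\,\alpha(\R^{2d})+2\int\sqrt{F+\ep}\,d\beta$. Let $\ep\to0$.
\end{proof}

\subsection{The Defect Measure of the Restriction}
Fix $\rho_0\in\sa$ and use the coordinates of Section \ref{sec:loc} at its base point. Single out the last normal variable by writing
\[
\bar x=(z,t),\qquad\bar\xi=(\zeta,\tau),\qquad y=(x',z),\qquad\eta=(\xi',\zeta),
\]
with $z,\zeta\in\R^{k-1}$. Since $|\bar\xi|=r>0$ at $\rho_0$, we can choose the normal frame so that $\tau(\rho_0)>0$. By \eqref{eqn:fermi}, $\partial_\tau p=2\tau$ over $H$. The implicit function theorem therefore gives a bounded neighborhood $V$ of $\rho_0$ on which
\[
\theta=1,\qquad\tau>0,\qquad\partial_\tau p\geq c>0,\qquad\tau-q(y,t,\eta)=\omega\,p.
\]
Here $q\in\cci(\R^{2n-1})$ is real, and $\omega\in C^\infty(V)$ has no zeros.

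Since $H_pt=\partial_\tau p$, the flow crosses $\{t=0\}$ transversally in $V$. Choose $T>0$ and an open neighborhood $\LL$ of $\rho_0$ in $\{t=p=0\}$ so small that $(s,\rho)\mapsto\varphi_s(\rho)$ maps $(-T,T)\times\LL$ diffeomorphically onto an open subset of $V\cap S^*M$. Write this subset as $U\cap S^*M$ with $U\subset V$ open. This $U$ will be the neighborhood in Proposition \ref{prop}. Note that $U\cap\sa=\LL\cap\sa$. As $\tau=q$ on $\LL$, the coordinates $(y,\eta)$ identify $\LL$ with an open subset of $T^*\R^{n-1}$.

Fix $a\in\cci(U)$ with $a\geq0$, and put $u_h=a^w\tilde\phi_h$. This is a Schwartz function, and we write $u_h(t)\in L^2(\R^{n-1}_y)$ for its restriction to a fixed $t$.

\begin{lemma}\label{lem:trace}
The sequence $u_h(0)$ is bounded in $L^2(\R^{n-1})$ and has defect measure $\alpha=a^2(\partial_\tau p)^{-1}\mu_\LL$.
\end{lemma}

\begin{proof}
The operator $Q(t)=q^w(y,t,hD_y)$ is self-adjoint on $L^2(\R^{n-1})$. By \eqref{eqn:chart},
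\[
(hD_t-Q)u_h\equiv(\omega ap)^w\tilde\phi_h\equiv0.
\]
Thus $\partial_tu_h=\frac ihQu_h+G_h$, with $u_h$ and $G_h$ bounded in $L^2(\R^n)$. Let $b(y,\eta)$ be either the constant $1$ or a real function in $\cci$, and put $E_h(t)=\langle b^wu_h(t),u_h(t)\rangle$. Since $[b^w,Q(t)]=O(h)$ uniformly in $t$,
\begin{equation}\label{eqn:energy}
|E_h'(t)|=\Big|\frac ih\big\langle[b^w,Q(t)]u_h(t),u_h(t)\big\rangle+2\re\big\langle G_h(t),b^wu_h(t)\big\rangle\Big|
\leq C\big(\|u_h(t)\|+\|G_h(t)\|\big)\|u_h(t)\|.
\end{equation}
Taking $b=1$ and integrating in $t$ gives $\sup_t\|u_h(t)\|\leq C$. Inserting this in \eqref{eqn:energy} shows that $E_h'$ is bounded in $L^2(\R)$ for every $b$. Hence $|E_h(t)-E_h(0)|\leq C|t|^{1/2}$, uniformly in $h$.

We may therefore compute $E_h(0)$ by averaging in $t$. Let $\gamma_\ep\in\cci((-\ep,\ep))$ be nonnegative with integral $1$. Up to an error $O(\ep^{1/2})$ that is uniform in $h$, the number $E_h(0)$ equals
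\[
\int\gamma_\ep(t)E_h(t)\,dt=\big\langle(\gamma_\ep b)^wa^w\tilde\phi_h,a^w\tilde\phi_h\big\rangle_{L^2(\R^n)}.
\]
As $h\to0$ this tends to $\int\gamma_\ep ba^2\,d\mu$, which by \eqref{eqn:product} is
\[
\int_\LL\int_{-T}^T(\gamma_\ep ba^2)(\varphi_s(\rho))\,ds\,d\mu_\LL(\rho).
\]
Along each orbit $dt=\partial_\tau p\,ds$, so as $\ep\to0$ the inner integral converges boundedly to $(ba^2/\partial_\tau p)(\rho)$. It follows that $E_h(0)\to\int b\,d\alpha$.
\end{proof}

\subsection{Key Estimate: Proof of Proposition \ref{prop}}
By Lemma \ref{lem:away} we may assume $\rho_0\in\sa$. We keep the notation above, and first write $I_h(a)$ as an inner product on $\{t=0\}$.

Choose a real $\kappa\in\cci(\R^{k-1})$ with $\kappa(\zeta)=1$ on $U$, and define
\[
K(z)=(2\pi)^{1-k}\int e^{iz\cdot\zeta}\kappa(\zeta)\,d\zeta,\qquad K_h(z)=h^{\frac{1-k}2}K(z/h),\qquad v_h(x',z)=\tilde\psi_h(x')K_h(z).
\]
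When $k=1$ this means $v_h=\tilde\psi_h$. The sequence $v_h$ is bounded in $L^2(\R^{n-1})$. By the definition of a Fourier multiplier,
\[
h^{\frac{k-1}2}\big(\kappa(hD_z)u_h\big)\big|_{z=0}=\int u_h\,\overline{K_h}\,dz.
\]
Since $u_h\equiv\kappa(hD_z)u_h$, it follows from \eqref{eqn:negl} and \eqref{eqn:chart} that
\begin{equation}\label{eqn:pair}
I_h(a)=\langle u_h(0),v_h\rangle_{L^2(\R^{n-1})}+O(h^{1/2}).
\end{equation}

Next we find the defect measure of $v_h$. For $b\in\cci(\R^{2(k-1)})$, rescaling and dominated convergence give
\[
\langle b^w(z,hD_z)K_h,K_h\rangle=\langle b^w(hz,D_z)K,K\rangle\to\langle b(0,D_z)K,K\rangle=(2\pi)^{1-k}\int b(0,\zeta)\kappa(\zeta)^2\,d\zeta.
\]
Finite sums of products $b_1(x',\xi')b_2(z,\zeta)$ are dense in $\cci$, so $v_h$ has defect measure
\[
\beta=(2\pi)^{1-k}\,(\theta^2\nu)\otimes\delta_{z=0}\otimes\kappa^2\,d\zeta.
\]
The part of $\beta$ in $\LL$ is carried by $\LL\cap\{z=0,\ (x',\xi')\in A\}=\LL\cap\sa$, where $\theta=\kappa=1$. On the hemisphere $\tau=\sqrt{r^2-|\zeta|^2}$ we have $d\zeta=(\tau/r)\,dS$. So \eqref{eqn:nua} and Lemma \ref{lem:trace} give
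\[
\beta=2\tau\,C_k^2\,r^{k-2}\,\nua\qquad\text{and}\qquad\alpha=\frac{a^2}{2\tau}\,(f\nua+\lambda^A)\qquad\text{on }\LL\cap\sa.
\]
The rest of $\alpha$ is carried by the $\beta$-null set $\LL\setminus\sa$. Therefore $\alpha=F\beta+\alpha'$ with $\alpha'\perp\beta$, where
\[
F=\frac{a^2f}{4\tau^2C_k^2\,r^{k-2}}\quad\text{on }\LL\cap\sa,\qquad F=0\quad\text{elsewhere}.
\]

Finally, take $\chi_0\in\cci(\R^{2(n-1)};[0,1])$ with $\chi_0(y,\eta)=1$ on $U$. Then $u_h\equiv\chi_0^wu_h$, so \eqref{eqn:negl} with $j=1$ gives $\|u_h(0)-\chi_0^wu_h(0)\|\to0$. Lemma \ref{lem:cs} now applies to \eqref{eqn:pair} and yields
\[
\limsup_{h\to0^+}|I_h(a)|\leq\int\sqrt F\,d\beta=C_k\int_{\sa}a\sqrt{r^{k-2}f}\,d\nua.
\]
This proves Proposition \ref{prop}, and with it Theorem \ref{thrm:main}. \qed

\section{Recurrence: Proof of Theorem \ref{thrm:rec}}\label{sec:rec}

The deduction uses Poincar\'e recurrence in the same way as \cite{Gal,CG,Br}.

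\begin{proof}[Proof of Theorem \ref{thrm:rec}]
Every subsequence of $\phi_h$ has a further subsequence with a defect measure $\mu$, and it suffices to prove the claim along the latter. Lemma \ref{lem:rec} below shows that $f=0$ holds $\nua$-almost everywhere outside $\mathcal R_A$. Since $\nua(\mathcal R_A)=0$, the integrals in \eqref{eqn:main} vanish.
\end{proof}

\begin{lemma}\label{lem:rec}
If $\phi_h$ satisfies \eqref{eqn:quasi} and has defect measure $\mu$, then $\mua(\sa\setminus\mathcal R_A)=0$.
\end{lemma}

\begin{proof}
Let $\{B_j\}$ be a countable base of open sets for $\sa$. Then $\sa\setminus\mathcal R_A$ is the union of the sets
\[
N_j^\pm=\{\rho\in B_j:\varphi_{\pm s}(\rho)\notin B_j\text{ for all sufficiently large }s\}.
\]
These are Borel, because each set $\bigcup_{s\geq m}\varphi_{\mp s}(B_j)$ is $\sigma$-compact. Let $N$ be one of them, and put $W=\bigcup_{|s|<T}\varphi_s(N)$ with $T$ small. No point of $W$ returns to $W$ infinitely often under iteration of the corresponding map $\varphi_{\pm1}$. This map preserves the finite measure $\mu$, so the Poincar\'e recurrence theorem gives $\mu(W)=0$. By \eqref{eqn:product}, $\mua(N)=\mu(W)/(2T)=0$.
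\end{proof}

\end{document}
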